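# Order preserving Lipschitz maps interpolate like positive linear operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chill, Fiorenza and Król proved that, for $(L^1,L^\infty)$ and certain other exact Calderón–Mityagin couples, positive linear operators and order preserving Lipschitz maps have the same exact interpolation spaces. They asked whether this holds for all couples of Banach lattices. We prove that it holds for every couple of Banach function lattices each of which is order continuous or has the Fatou property. This hypothesis is optimal: every function lattice with neither property fails against some weighted $L^\infty$ space. In particular, the general question has a negative answer. The positive result follows from a mean value theorem for maps that are Lipschitz in two norms. That theorem also holds, without any order structure, for all separable regular Banach couples.

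## 1. Introduction

### Setting

All spaces are real. For a Banach couple $\vec X=(X_0,X_1)$, let $\Sigma X=X_0+X_1$ with its usual norm, and let $\Delta X=X_0\cap X_1$ with the maximum of the two norms. The couple is *regular* if $\Delta X$ is dense in $X_0$ and in $X_1$. It is a *lattice couple* if $X_0$, $X_1$ and $\Sigma X$ are Banach lattices and each $X_i$ is an order ideal in $\Sigma X$.

A *function lattice* is a Banach lattice $E$ that is an order ideal in $L^0(\Omega,\mu)$ for a $\sigma$-finite measure $\mu$. It has the *Fatou property* if $0\le x_n\uparrow x$ a.e. and $\sup\|x_n\|<\infty$ imply $x\in E$ and $\|x\|=\sup\|x_n\|$. The two members of a couple of function lattices are defined on the same measure space.

A map $S:D\to\Sigma Y$, where $D\subseteq\Sigma X$, is *$(M_0,M_1)$-Lipschitz* if, for $i=0,1$ and $x,y\in D$,
$$x-y\in X_i\quad\Longrightarrow\quad Sx-Sy\in Y_i\ \text{ and }\ \|Sx-Sy\|_{Y_i}\le M_i\|x-y\|_{X_i}.$$
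We put $M=\max(M_0,M_1)$. As in [CFK], $D$ is a *solid lattice* if $[x\wedge y,x\vee y]\subseteq D$ for all $x,y\in D$.

Consider the following properties of an intermediate space $X$ of a lattice couple.

- **(K)** If $f\in X$, $g\in\Sigma X$ and $K(g^\pm,\cdot)\le K(f^\pm,\cdot)$, then $g\in X$ and $\|g\|_X\le\|f\|_X$. Here $K$ is Peetre's functional.
- **(N)** For every order preserving $(M_0,M_1)$-Lipschitz map $S:D\to\Sigma X$ on a solid lattice $D$, and all $x,y\in D$ with $x-y\in X$, we have $Sx-Sy\in X$ and $\|Sx-Sy\|_X\le M\|x-y\|_X$.
- **(P)** $X$ is an exact interpolation space for positive linear operators.

### Known results

Chill, Fiorenza and Król [CFK, Theorem 4.8] proved that (K)⇒(N)⇒(P) always holds. They also showed that (K) is equivalent to exact interpolation of positive Gagliardo–Peetre operators. They obtained the converse implications under three hypotheses:

- the couple is an exact Calderón–Mityagin couple for positive operators;
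- both spaces are $\sigma$-Dedekind complete;
- block diagonal operators built from positive contractions are contractions.

Their main theorem [CFK, Theorem 1.1] is the resulting equivalence for $(L^1,L^\infty)$ over a $\sigma$-finite measure space. It extends work of Bénilan and Crandall [BC]. Whether (P)⇒(N) holds in general is left open in [CFK, Remark 4.9(c)], and I know of no later progress on it.

For Lipschitz maps without order, the classical results concern $(L^1,L^\infty)$ and related function spaces (Orlicz; see [LS], [Ma]) and the real method (Lions, Peetre, Tartar; see [Ta]). Passages from linear to Lipschitz interpolation under additional hypotheses are due to Browder [Br] and to Brudnyi and Krugljak [BK, Theorem 2.5.23]. The proof of the latter covers all finite-dimensional regular couples; see [CFK, Remark 4.9(b)].

### New results

**Theorem 1.** *Properties (P) and (N) are equivalent for all intermediate spaces of a lattice couple $\vec X$ in each of the following cases.*

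*(a) $X_0$ and $X_1$ are function lattices, and each is order continuous or has the Fatou property.*

*(b) $X_0$ and $X_1$ are order continuous Banach lattices.*

*(c) $X_0$ and $X_1$ are separable and $\vec X$ is regular.*

No Calderón–Mityagin or block diagonal hypothesis is needed. Case (a) includes all couples of normed weighted Lebesgue, Lorentz, Orlicz, Marcinkiewicz, Morrey, variable exponent and mixed norm spaces.

The theorem cannot be proved by passing through (K). Take $X_0=X_1=X=\mathbb R^3$ with norm $\max(|x_1|+|x_2|,|x_3|)$. Then (N) holds, but $f=(1,0,-1)$ and $g=(1,-1,0)$ violate (K).

The hypothesis in (a) is optimal in the following sense. For a *weight* $v:\Omega\to(0,\infty)$, let $L^\infty_v$ be the space with norm $\|x/v\|_\infty$.

**Theorem 2.** *For a function lattice $E$ on $(\Omega,\mu)$ the following are equivalent.*

1. *$E$ is order continuous or has the Fatou property.*
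2. *(P)⇒(N) holds in $(E,F)$ for every function lattice $F$ on $\Omega$ that is order continuous or has the Fatou property.*
3. *(P)⇒(N) holds in $(E,L^\infty_v)$ for every weight $v$.*

So the question in [CFK] has a negative answer, already for $E=\ell^\infty\oplus c_0$. Theorem 2 characterises the lattices that work with every such partner; it does not classify individual couples. Section 5 shows that neither hypothesis of Theorem 1(c) can be omitted.

Call an $(M_0,M_1)$-Lipschitz map $S:D\to\Sigma Y$ *linearisable* if, for all $x,y\in D$ and $\varepsilon>0$, there is a linear $T:\Sigma X\to\Sigma Y$ with
$$T(x-y)=Sx-Sy,\qquad \|T\|_{X_i\to Y_i}\le M_i+\varepsilon\quad(i=0,1).$$
Call it *positively linearisable* if $T$ can be chosen positive. Theorem 1 follows from the next result by taking $\vec Y=\vec X$ and letting $\varepsilon\to0$.

**Theorem 3.** *Let $\vec X,\vec Y$ be lattice couples. Every order preserving $(M_0,M_1)$-Lipschitz map from a solid lattice in $\Sigma X$ to $\Sigma Y$ is positively linearisable in each of the following cases.*

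*(a) Both couples consist of function lattices and, for each $i$, either $Y_i$ has the Fatou property or $X_i$ and $Y_i$ are both order continuous.*

*(b) All four spaces are order continuous.*

*(c) All four spaces are separable and $\vec X$ is regular.*

The method also works without order.

**Theorem 4.** *Let $\vec X,\vec Y$ be Banach couples. Every $(M_0,M_1)$-Lipschitz map $S:\Sigma X\to\Sigma Y$ is linearisable in each of the following cases.*

*(a) Both couples consist of function lattices and, for each $i$, either $Y_i$ has the Fatou property or $X_i$ and $Y_i$ are both separable.*

*(b) $Y_0$ and $Y_1$ are reflexive.*

*(c) All four spaces are separable and $\vec X$ is regular.*

Thus every exact interpolation space of a separable regular couple is exact for everywhere defined Lipschitz maps, with no approximation property assumed. Special cases of Theorem 4 overlap with the classical results above, and I have not determined the exact extent of that overlap. The principal new results are Theorems 1–3.

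As a supplement, Section 6 removes $\sigma$-finiteness from the full statement of [CFK, Theorem 1.1].

### Origin of the ideas

Integrating a derivative along a segment is the classical approach to Lipschitz interpolation [Br], [BK]. Differentiating a vector-valued Lipschitz map by averaging over a Hilbert cube is a device of Godefroy and Kalton [GK]. Here the cube has one long edge, $x-y$, and many short ones, chosen so that the error can be removed by a small positive operator of finite rank.

Lemma 7 is a form of the projection of $(L^1)^{**}$ onto $L^1$, whose use for spaces with the Fatou property goes back to Bukhvalov and Lozanovskii [BL]. The use of a Calderón product in Section 4 is in the spirit of Lozanovskii's example [Lo].

## 2. Three lemmas

We use the following standard facts about a function lattice $E$; see [Za, Chapter 15] and [LT, §§1.a, 1.b].

- **(F1)** $E$ embeds continuously in $L^1(\nu)$ for some finite measure $\nu$ equivalent to $\mu$.
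- **(F2)** Let $x_n\to x$ a.e. and $\|x_n\|_E\le C$. If $E$ has the Fatou property, then $x\in E$ and $\|x\|_E\le C$. If $E$ is order continuous, the same bound holds provided $x\in E$. (Use $\inf_{k\ge n}|x_k|\uparrow|x|$.)
- **(F3)** If $E$ is order continuous, every order bounded sequence that converges in $\nu$-measure converges in norm. Separable function lattices are order continuous.

**Lemma 5.** *Let $Q$ be a compact metric space with a Borel probability measure. Let $\phi:Q\to\Sigma Y$ be continuous, with $\phi(t)\in Y_i$ and $\|\phi(t)\|_{Y_i}\le C$ for all $t$. Suppose that $Y_i$ is separable or reflexive, or that $\vec Y$ consists of function lattices and $Y_i$ is order continuous or has the Fatou property. Then $\int\phi\in Y_i$ and $\|\int\phi\|_{Y_i}\le C$.*

*Proof.* If $Y_i$ is reflexive or has the Fatou property, its unit ball is closed in $\Sigma Y$, by weak compactness or by (F1) and (F2). The ball is convex, so the claim follows. In the other two cases it suffices to show that $\phi$ is strongly measurable as a map into $Y_i$. Its Bochner integrals in $Y_i$ and $\Sigma Y$ then agree.

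If $Y_i$ is separable, its Borel subsets are Borel in $\Sigma Y$ by the Lusin–Souslin theorem on continuous injections [Ke, Theorem 15.1]. Hence $\phi$ is Borel, and so strongly measurable, into $Y_i$.

If $Y_i$ is an order continuous function lattice, take $(t_k)$ dense in $Q$ and put $w=\sum_k2^{-k}|\phi(t_k)|\in Y_i$. By continuity, every $\phi(t)$ vanishes a.e. on $\{w=0\}$. By (F3), the maps $(\phi\wedge nw)\vee(-nw)$ are continuous into $Y_i$ and converge to $\phi$ pointwise in the norm of $Y_i$. ∎

**Lemma 6** (compare [GK]). *Let $S:V\to W$ be an $M$-Lipschitz map between Banach spaces. Let $(e_k)$ be a finite or countable family in $V$ with $\sum\|e_k\|<\infty$. Let $t_k$ be independent and uniform on $[0,1]$, and put $\zeta=\sum t_ke_k$ and $\zeta_k=\zeta-t_ke_k$. Then there is a linear operator $T$ from the closed span of $(e_k)$ to $W$, of norm at most $M$, such that*
$$Te_k=\mathbb E\,[S(\zeta_k+e_k)-S(\zeta_k)]\quad\text{for every }k.\tag{1}$$
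*If $V,W$ are Banach lattices and $S$ is order preserving, then $T$ is positive.*

The family need not be linearly independent.

*Proof.* The maps $G(x)=\mathbb E\,S(x+\zeta)$ and $G_k(x)=\mathbb E\,S(x+\zeta_k)$ are $M$-Lipschitz. By Fubini's theorem,
$$G(x+se_k)=\int_s^{s+1}G_k(x+re_k)\,dr.$$
So $G$ has derivative $G_k(x+e_k)-G_k(x)$ in the direction $e_k$, and this derivative is continuous in $x$. Each map $(s_1,\dots,s_n)\mapsto G(\sum_l s_le_{k_l})$ therefore has continuous partial derivatives and is differentiable. Hence
$$Th=\lim_{s\downarrow0}\frac{G(sh)-G(0)}s$$
exists and is linear on the span of $(e_k)$, and it satisfies (1). Since $G$ is $M$-Lipschitz, the limit also exists on the closed span, and $\|T\|\le M$. If $S$ preserves order, so does $G$, and then $Th\ge0$ for $h\ge0$. ∎

**Lemma 7.** *Let $\nu$ be a finite measure and $\mathcal U$ an ultrafilter on a set $\mathcal I$. There is a positive linear contraction $\Lambda:\ell^\infty(\mathcal I;L^1(\nu))\to L^1(\nu)$ with the following properties for $\mathbf y=(y_\alpha)$.*

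*(i) If $y_\alpha\to y$ in $L^1(\nu)$ along $\mathcal U$, then $\Lambda\mathbf y=y$.*

*(ii) Let $E$ be a function lattice over $\nu$, and let $\|y_\alpha\|_E\le C$ for all $\alpha$ in some member of $\mathcal U$. If $E$ has the Fatou property, then $\Lambda\mathbf y\in E$ and $\|\Lambda\mathbf y\|_E\le C$. If $E$ is order continuous, the same bound holds provided $\Lambda\mathbf y\in E$.*

*Proof.* For $\mathbf y\ge0$ and $s>0$, let $\Lambda_s\mathbf y$ be the weak limit of $y_\alpha\wedge s$ in $L^2(\nu)$ along $\mathcal U$. These functions increase with $s$, and their integrals are at most $\lim_{\mathcal U}\|y_\alpha\|_1$. Put $\Lambda\mathbf y=\sup_{n\in\mathbb N}\Lambda_n\mathbf y$. This map is positively homogeneous. It is additive because
$$(y+z)\wedge s\le y\wedge s+z\wedge s\le(y+z)\wedge2s\qquad(y,z\ge0).$$
Hence it extends to a positive linear map. It fixes constant families, and it satisfies $|\Lambda\mathbf y|\le\Lambda|\mathbf y|$ and $\|\Lambda\mathbf y\|_1\le\lim_{\mathcal U}\|y_\alpha\|_1$. This gives (i).

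In (ii), Mazur's theorem shows that $\Lambda_n|\mathbf y|$ is an a.e. limit of convex combinations of functions $|y_\alpha|\wedge n$ of $E$-norm at most $C$. Thus $|\Lambda\mathbf y|\wedge\Lambda_n|\mathbf y|$ is also an a.e. limit of functions of norm at most $C$. By (F2) it has norm at most $C$. These functions increase to $|\Lambda\mathbf y|$, and we apply (F2) once more. ∎

## 3. Proofs of Theorems 3 and 4

### 3.1. Reductions

Fix $x\ne y$ in the domain and put $f=x-y$. In Theorem 3 we may assume $f^+\ne0$, by interchanging $x$ and $y$. Replacing $S$ by $S(y+\cdot)-Sy$, we may assume that $y=0$ and $S0=0$. We seek $T$ with $Tf=Sf$.

In Theorem 3 and in Theorem 4(a), the domain now contains $[-f^-,f^+]$. The truncation
$$Rz=(z\wedge f^+)\vee(-f^-)$$
preserves order, fixes $0$ and $f$, and satisfies $|Rz-Rz'|\le|z-z'|$. In these cases we replace $S$ by $S\circ R$, so that
$$S\text{ is defined on all of }\Sigma X\quad\text{and}\quad S=S\circ R.\tag{2}$$

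In every case $S$ is now everywhere defined. Splitting an increment into an $X_0$ part and an $X_1$ part shows that $S:\Sigma X\to\Sigma Y$ is $M$-Lipschitz.

Below, $\delta>0$ is a small parameter, and $\psi\otimes r$ denotes the operator $h\mapsto\psi(h)r$.

### 3.2. Separable regular couples: Theorems 3(c) and 4(c)

The space $\Delta X$ is separable, since it embeds in $X_0\oplus X_1$. Let $H=\{h_1,h_2,\dots\}$ be dense in $\Delta X$. By regularity, $H$ is dense in $X_0$, $X_1$ and $\Sigma X$. Choose $e_k=c_kh_k$ with $c_k>0$ and $\sum_{k\ge1}\|e_k\|_{\Delta X}\le\delta$. Put $e_0=f$ and $\xi=\sum_{k\ge1}t_ke_k$. Let $z=\sum_{k\ge1}|e_k|$ in Theorem 3, and $z=0$ in Theorem 4.

Lemma 6, applied to $S(z+\cdot)$ and $(e_k)_{k\ge0}$, gives a bounded operator $T:\Sigma X\to\Sigma Y$, which is positive in Theorem 3. By (1) and Lemma 5,
$$\|Th\|_{Y_i}\le M_i\|h\|_{X_i}\qquad(h\in H).$$
By density, $\|T\|_{X_i\to Y_i}\le M_i$. By (1) for $k=0$, the error $r=Sf-Tf$ equals
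$$r=\mathbb E\,[S(z+\xi)-S0]-\mathbb E\,[S(f+z+\xi)-Sf].$$
Hence $r\in\Delta Y$ and $\|r\|_{\Delta Y}\le4M\delta$.

In Theorem 4, add $\psi\otimes r$ to $T$, where $\psi\in(\Sigma X)^*$ and $\psi(f)=1$.

In Theorem 3, since $f^+\neq0$, there is a positive $\psi_+\in(\Sigma X)^*$ with $\psi_+(f)=1$.

- If $f^-\ne0$, there is also a positive $\psi_-$ with $\psi_-(f)=-1$. Add $\psi_+\otimes r^++\psi_-\otimes r^-$ to $T$.
- If $f\ge0$, then $z+\xi\ge0$ gives $R(f+z+\xi)=f$. By (2), $r=\mathbb E\,S(z+\xi)\ge0$. Add $\psi_+\otimes r$ to $T$.

The corrected operator maps $f$ to $Sf$, and it is positive in Theorem 3. The functionals do not depend on $\delta$, so the correction has norm $O(\delta)$ from $X_i$ to $Y_i$. ∎

### 3.3. Function lattices: Theorems 3(a) and 4(a)

By (F1), fix finite measures $\rho$ and $\nu$, equivalent to the underlying ones, with $\Sigma X\hookrightarrow L^1(\rho)$ and $\Sigma Y\hookrightarrow L^1(\nu)$.

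**Step 1: auxiliary vectors.** Let $\Omega_i$ be the support of $X_i$. By $\sigma$-finiteness and completeness, some element of $X_i$ is strictly positive on $\Omega_i$. Partition $\{f\neq0\}$ according to the sign of $f$ and to membership in $\Omega_0$ and $\Omega_1$. After discarding null sets we obtain $B_1,\dots,B_m$, with $m\le6$.

The set $I_j=\{i:B_j\subseteq\Omega_i\}$ is nonempty, and $1_{B_j}X_i=\{0\}$ for $i\notin I_j$. Let $Z_j=\bigcap_{i\in I_j}1_{B_j}X_i$, with the maximum norm. Choose $u_j$ in the unit ball of $Z_j$ with $\operatorname{sgn}u_j=\operatorname{sgn}f$ on $B_j$. If $i\in I_j$ and $X_i$ is order continuous, then
$$\{h:|h|\le n|u_j|\text{ for some }n\}\subseteq Z_j\ \text{ is dense in }1_{B_j}X_i.\tag{3}$$

For each $j$, choose *auxiliary vectors* in $Z_j$ whose norms have sum at most $\delta$, as follows.

- In Theorem 3, take the single vector $\delta u_j$.
- In Theorem 4, take a sequence whose span is dense in $1_{B_j}X_i$ for each $i\in I_j$ such that $X_i$ is separable. This is possible by (3).

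Let $T_*$ be the operator of Lemma 6 for the family consisting of $f$ and all the auxiliary vectors. By (1) and Lemma 5,
$$T_*e\in Y_i\quad\text{if $e$ is an auxiliary vector in $Z_j$ and }i\in I_j.\tag{4}$$

**Step 2: an everywhere defined operator.** Let $\mathcal I$ be the set of nonempty finite subsets of $\Sigma X$. Let $\mathcal U$ be an ultrafilter on $\mathcal I$ containing every set $\{\alpha:\alpha\supseteq\alpha_0\}$. For $\alpha\in\mathcal I$, choose $\eta_\alpha>0$ with $\eta_\alpha\sum_{h\in\alpha}\|h\|_{\Sigma X}\le1/|\alpha|$. Enlarge the family of Step 1 by the vectors $\eta_\alpha h$, $h\in\alpha$, and let $T_\alpha$ be the resulting operator of Lemma 6. Formula (1) and Lemma 5 give
$$\|T_\alpha h\|_{Y_i}\le M_i\|h\|_{X_i}\qquad(h\in\alpha\cap X_i).\tag{5}$$
Comparing (1) for the two families gives
$$\|T_\alpha e-T_*e\|_{\Sigma Y}\le2M/|\alpha|\qquad\text{if $e=f$ or $e$ is auxiliary}.\tag{6}$$

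Define $Th=\Lambda\big((T_\alpha h)_\alpha\big)$, where the entries with $h\notin\alpha$ are taken to be $0$. By Lemma 7(i), changing entries outside a member of $\mathcal U$ does not affect $\Lambda$. Hence $T:\Sigma X\to L^1(\nu)$ is linear and bounded, and it is positive in Theorem 3. By (6), $T$ agrees with $T_*$ at $f$ and at the auxiliary vectors. If $h$ vanishes on $\{f\ne0\}$, then (1) and (2) give $T_\alpha h=0$ whenever $h\in\alpha$, so $Th=0$.

**Step 3: $\|T\|_{X_i\to Y_i}\le M_i$.** If $Y_i$ has the Fatou property, this follows from (5) and Lemma 7(ii).

Otherwise $X_i$ and $Y_i$ are order continuous. Let $V_i=\{h\in X_i:Th\in Y_i\}$. By (5) and Lemma 7(ii), $\|Th\|_{Y_i}\le M_i\|h\|_{X_i}$ on $V_i$. Since $Y_i$ is complete and $T$ is continuous into $L^1(\nu)$, the subspace $V_i$ is closed in $X_i$. It contains every element of $X_i$ vanishing on $\{f\neq0\}$. It remains to show that $1_{B_j}X_i\subseteq V_i$ when $i\in I_j$.

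In Theorem 4 this follows from (4) and the choice of the auxiliary vectors. In Theorem 3, (4) gives $T|u_j|=\pm Tu_j\in Y_i$. By positivity, $|h|\le n|u_j|$ implies $|Th|\le nT|u_j|$, so $h\in V_i$. Now apply (3).

**Step 4: removing the error.** Let $\xi_j=\sum t_ee$, summed over the auxiliary vectors in $Z_j$, so that $\|\xi_j\|_{Z_j}\le\delta$. Put $\sigma_0=0$, $\sigma_j=\xi_1+\dots+\xi_j$ and $\Phi(z)=Sz-S(f+z)$. By (1), $Tf=T_*f=-\mathbb E\,\Phi(\sigma_m)$, while $Sf=-\Phi(0)$. Thus
$$Sf-Tf=\sum_{j=1}^m r_j,\qquad r_j=\mathbb E\,[\Phi(\sigma_j)-\Phi(\sigma_{j-1})].$$
By Lemma 5, $\|r_j\|_{Y_i}\le2M\delta$ for $i\in I_j$. The functional
$$\psi_j(h)=\int_{B_j}h\,d\rho\Big/\int_{B_j}f\,d\rho$$
is bounded on $\Sigma X$ and independent of $\delta$. It satisfies $\psi_j(f)=1$ and vanishes on $X_i$ for $i\notin I_j$. Therefore $T+\sum_j\psi_j\otimes r_j$ maps $f$ to $Sf$ and has norm at most $M_i+O(\delta)$ from $X_i$ to $Y_i$.

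It remains to check positivity in Theorem 3. There each $\xi_j$ has the sign of $f$ on $B_j$, so $R(f+\sigma_j)=f$ for all $j$. By (2),
$$r_j=\mathbb E\,[S(\sigma_{j-1}+\xi_j)-S\sigma_{j-1}].$$
If $f>0$ on $B_j$, then $r_j\ge0$ and $\psi_j\ge0$. If $f<0$ on $B_j$, then $r_j\le0$ and $\psi_j\le0$. In both cases $\psi_j\otimes r_j$ is positive. ∎

### 3.4. Order continuous lattices: Theorem 3(b)

A Banach lattice is order continuous if and only if its order intervals are weakly compact [MN, Theorem 2.4.2]. For $0\le a_i\in X_i$ we have $[0,a_0+a_1]=[0,a_0]+[0,a_1]$. Hence $\Sigma X$ is order continuous, and so is $\Sigma Y$.

Let $B\subseteq\Sigma X$ be the band generated by $f$, with band projection $P$. Since $|Pz|\le|z|$, the operator $P$ is a positive contraction on both $X_i$. By (2), $S$ takes its values in $[S(-f^-),S(f^+)]$, which lies in a principal band $B'\subseteq\Sigma Y$.

An order continuous Banach lattice with a weak unit is lattice isometric to a function lattice on a probability space [LT, Theorem 1.b.14]. Applying this to $B$ and $B'$ identifies $(X_0\cap B,X_1\cap B)$ and $(Y_0\cap B',Y_1\cap B')$ with couples of order continuous function lattices. Apply Theorem 3(a) to $S|_B$ and compose the resulting operator with $P$. ∎

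### 3.5. Reflexive targets: Theorem 4(b)

Construct $T_\alpha$ as in Step 2, with no auxiliary vectors, so that $T_*f=Sf$. Estimates (5) and (6) still hold. The space $\Sigma Y$ is reflexive, being a quotient of $Y_0\oplus Y_1$. Let $Th$ be the weak limit of $T_\alpha h$ along $\mathcal U$. The balls of $Y_i$ are weakly closed in $\Sigma Y$, so (5) gives $\|T\|_{X_i\to Y_i}\le M_i$. By (6), $Tf=Sf$. ∎

## 4. Proof of Theorem 2

Theorem 1(a) gives 1⇒2. Since $L^\infty_v$ has the Fatou property, 2⇒3. Now suppose that $E$ is not order continuous and lacks the Fatou property. We construct a weight for which 3 fails. Write $\|x\|_E=\infty$ when $x\notin E$.

**Step 1: a space with (P).** For any weight $v$, let
$$X=\{x:x^2/v\in E\},\qquad\|x\|_X=\|x^2/v\|_E^{1/2}.$$
This is a weighted $2$-convexification of $E$, hence a function lattice. It is intermediate for $(E,L^\infty_v)$, because $x^2/v\le\|x/v\|_\infty|x|$ and $2|x|\le x^2/v+v$.

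Let $T$ be a positive contraction on both spaces, so that $Tv\le v$. If $h\in E$ and $x^2\le vh$, then $2|x|\le sh+v/s$ for all $s>0$. Hence $2|Tx|\le sTh+v/s$. Taking the infimum over rational $s>0$ gives
$$x^2\le vh\quad\Longrightarrow\quad(Tx)^2\le v\,Th.\tag{7}$$
With $h=x^2/v$ this shows that $X$ has (P).

**Step 2: failure of the Fatou property.** There are $0\le y_n\uparrow y$ with $\|y_n\|_E\le1<\|y\|_E$. By (F1), $y$ is finite a.e. Choose $0<\theta<1$ with $\|\theta y\|_E>1$, and put $b=\theta y$ and $C_n=\{y_n\ge b\}$. Then
$$C_n\uparrow\Omega,\qquad\|b1_{C_n}\|_E\le1<\|b\|_E.\tag{8}$$

**Step 3: failure of order continuity.** There is an order bounded disjoint sequence $d_n\ge0$ in $E$ with $\|d_n\|_E\ge1$ [MN, Theorem 2.4.2]. For $N\subseteq\mathbb N$, the pointwise sum $d_N=\sum_{n\in N}d_n$ belongs to $E$.

First we make $b$ disjoint from this sequence. Split $\mathbb N$ into $k$ infinite sets $N_1,\dots,N_k$. Since
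$$\sum_{l=1}^k b1_{\{d_{N_l}=0\}}\ge(k-1)b,$$
for large $k$ one of the summands has norm greater than $1$. Replace $b$ by that summand and $(d_n)$ by the subsequence indexed by the corresponding $N_l$. Then (8) still holds, and $b$ is disjoint from every $d_n$.

Next we use a blocking argument of James type. Fix $1<\lambda<\|b\|_E$ and put $\kappa=\inf\{\|d_N\|_E:N\text{ infinite}\}\ge1$. Choose an infinite $N$ with $\|d_N\|_E\le\lambda\kappa$, and split it into infinitely many infinite sets $N'_1,N'_2,\dots$. Put $a_n=d_{N'_n}/\kappa$, and let $a=\sum a_n$ pointwise. Then
$$\|a_n\|_E\ge1,\qquad\|a\|_E\le\lambda<\|b\|_E.\tag{9}$$

**Step 4: the weight and the map.** Put $b_n=b1_{C_n\setminus C_{n-1}}$, where $C_0=\emptyset$. The functions $a_1,b_1,a_2,b_2,\dots$ are pairwise disjoint. Define
$$v=\sum_n4^{-n}(a_n+b_n)\ \text{ on }\{a+b>0\},\qquad v=1\ \text{ elsewhere}.$$
By (9) there are positive $\phi_n\in E^*$ with $\|\phi_n\|\le1$ and $\phi_n(a_n)=1$. Since $v1_{\{a_n>0\}}=4^{-n}a_n\in E$, the formula $\psi_n(x)=\phi_n(x1_{\{a_n>0\}})$ defines a positive functional on $E+L^\infty_v$. It satisfies $\psi_n(v)=4^{-n}$. Set
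$$Sx=\sum_n\min\{\psi_n(x)^+,2^{-n}\}\,b_n.$$
The series converges in $E$, because $\|b_n\|_E\le1$. The map $S$ preserves order and $S0=0$.

If $x-x'\in E$, the $n$th partial sum of $Sx-Sx'$ has modulus at most $\|x-x'\|_E\,b1_{C_n}$. By (8), $\|Sx-Sx'\|_E\le\|x-x'\|_E$. If $|x-x'|\le cv$, then $|Sx-Sx'|\le c\sum4^{-n}b_n\le cv$. So $S$ is $(1,1)$-Lipschitz.

For $f=\sum2^{-n}a_n$ we have $Sf=\sum2^{-n}b_n$. Thus $f^2/v=a$ and $(Sf)^2/v=b$, and by (9),
$$\|Sf-S0\|_X^2=\|b\|_E>\|a\|_E=\|f\|_X^2.$$
Hence $X$ has (P) but not (N). ∎

The simplest instance is $E=\ell^\infty\oplus_\infty c_0$, with
$$v=\big((4^{-n}),(4^{-n})\big),\qquad S(x,y)=\big(0,(\min\{x_n^+,2^{-n}\})_n\big),\qquad X=\sqrt v\,(\ell^\infty\oplus_\infty c_0).\tag{10}$$
Here $S$ maps $((2^{-n}),0)\in X$ to $(0,(2^{-n}))\notin X$. So $X$ is not even invariant under $S$.

## 5. Regularity and separability are both needed

**Example 8 (separable, not regular).** Keep $v$, $S$ and $X$ from (10). Let $X_0=c\oplus_\infty c_0$, and let $X_1=v\,(c_0\oplus_\infty c_0)$ with norm $\|x/v\|_\infty$. This is a separable lattice couple, $X$ is intermediate, and $S$ is order preserving and $(1,1)$-Lipschitz. So (N) fails.

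Let $T$ be a positive contraction of this couple. The finite truncations of $v$ lie in the unit ball of $X_1$ and converge to $v$ in $X_0$, so $Tv\le v$. If $\|x\|_X\le1$, then $x^2\le vh$ for some $h$ in the unit ball of $X_0$: take its first component to be the constant $1$. The proof of (7) gives $(Tx)^2\le v\,Th$. Thus $Tx\in X$ and $\|Tx\|_X\le1$, so (P) holds.

**Example 9 (regular, one space nonseparable).** *There are a finite measure $\mu$ on a countable set and closed ideals $X_0\subseteq X$ of $L^\infty(\mu)$ with the following properties. The couple $(X_0,L^1(\mu))$ is regular, and $X$ is an exact interpolation space for all bounded linear operators. Nevertheless, $X$ is not invariant under some order preserving $(1,1)$-Lipschitz map fixing $0$.*

Thus separability cannot be omitted from Theorem 4(c) either. We use covering submeasures of the kind familiar from the theory of pathological submeasures [HC].

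*Construction.* Let $\Gamma_n$ be the set of $n$-element subsets of $\{1,\dots,2n\}$, and let $\Gamma=\bigsqcup_n\Gamma_n$. For $1\le j\le2n$, put $A_{n,j}=\{\gamma\in\Gamma_n:j\in\gamma\}$. Each point of $\Gamma_n$ lies in exactly half of these sets, and exactly $n+1$ of them are needed to cover $\Gamma_n$.

Let $(n+1)\varphi_n(A)$ be the least number of sets $A_{n,j}$ needed to cover $A\cap\Gamma_n$. Then $\varphi_n$ is monotone and subadditive, and $\varphi_n(\Gamma_n)=1$. Consequently
$$J=\{x\in\ell^\infty(\Gamma):\varphi_n(\{|x|>\delta\})\to0\text{ for every }\delta>0\}$$
is a closed ideal containing the finitely supported functions.

On $\Gamma\sqcup\mathbb N$, let $\mu$ give mass $2^{-n}/|\Gamma_n|$ to each point of $\Gamma_n$ and to the point $n\in\mathbb N$. Put
$$X_0=J\oplus_\infty c_0,\qquad X_1=L^1(\mu),\qquad X=\ell^\infty(\Gamma)\oplus_\infty c_0.$$
The space $X_0$ is dense in $X_1$, so the couple is regular.

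*Linear operators.* Let $T$ be a contraction on $X_0$ and $X_1$. Finite truncations of a bounded function $x$ converge to it in $X_1$, so their images converge pointwise to $Tx$. Hence $\|Tx\|_\infty\le\|x\|_\infty$. Since $Tc_0\subseteq X_0\subseteq X$, it remains to show that $Tx\in X$ for $x\in\ell^\infty(\Gamma)$.

Choose $j_n\in\{1,\dots,2n\}$ independently and uniformly, and let $A=\bigcup_nA_{n,j_n}$. Then $\varphi_n(A)=1/(n+1)$, so $x1_A\in J$ for every choice. Moreover $\mathbb E[x1_A]=x/2$ in $X_1$. By dominated convergence,
$$(Tx)(k)=2\,\mathbb E\big[T(x1_A)(k)\big]\longrightarrow0\qquad(k\to\infty\text{ in }\mathbb N).$$
So $X$ is an exact interpolation space.

*The nonlinear map.* For $x\in X_1$, put $Sx=0$ on $\Gamma$ and
$$(Sx)(n)=\int_0^1\varphi_n(\{x>t\})\,dt\qquad(n\in\mathbb N).$$
This map preserves order and fixes $0$. For $\delta\ge0$ we have $\{x>t\}\subseteq\{x'>t-\delta\}\cup\{|x-x'|>\delta\}$. It follows that
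$$|(Sx)(n)-(Sx')(n)|\le\delta+\varphi_n(\{|x-x'|>\delta\}).$$
Hence $Sx-Sx'\in c_0$ whenever $x-x'\in X_0$. Taking $\delta=\max_{\Gamma_n}|x-x'|$ shows that $S$ is a contraction for the supremum norm and, by the choice of $\mu$, for the $L^1(\mu)$ norm. Thus $S$ is $(1,1)$-Lipschitz. But $1_\Gamma\in X$ and $S1_\Gamma=1_{\mathbb N}\notin X$. ∎

## 6. The couple $(L^1,L^\infty)$ over an arbitrary measure space

**Proposition 10.** *The five conditions of [CFK, Theorem 1.1] are equivalent for every measure space $(\Omega,\mu)$. These conditions are (K), (N), (P), exact interpolation of positive Gagliardo–Peetre operators, and normality in the sense of Bénilan and Crandall.*

*Proof.* For $f\ge0$ we have $K(f,t)=\inf_{s\ge0}\big(\int(f-s)^++ts\big)$. This depends only on the distribution of $f$, so the formula $K(f,t)=\int_0^tf^*$ holds without $\sigma$-finiteness. Hence normality is the same as (K). Moreover, for $f,g\ge0$,
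$$K(g,\cdot)\le K(f,\cdot)\iff\int(g-s)^+\le\int(f-s)^+\ \text{ for all }s\ge0.\tag{11}$$

By the general implications in [CFK, Theorem 4.8], only (P)⇒(K) remains. It suffices to show that (11) implies $Tf=g$ for some positive contraction $T$ of the couple. Indeed, for signed $f,g$ as in (K), take positive contractions with $T^\pm f^\pm=g^\pm$. As in [CFK], the operator
$$x\mapsto1_{\{g>0\}}T^+(1_{\{f>0\}}x)+1_{\{g<0\}}T^-(1_{\{f<0\}}x)$$
is then a positive contraction mapping $f$ to $g$.

For $\sigma$-finite measures, the existence of $T$ is the Calderón–Ryff theorem; see [CFK, Example 3.5(a)]. We reduce to that case.

The functional $p(x)=\inf\{s\ge0:\mu(\{x>s\})<\infty\}$ is sublinear on $L^1+L^\infty$. Put $a=p(f)$. By the Hahn–Banach theorem there is a linear $\psi\le p$ with $\psi(f)=a$. It is positive, vanishes on $L^1$, and has norm at most $1$ on $L^\infty$.

For $s>a$ both integrals in (11) are finite. Hence $W=\{f>a\}\cup\{g>a\}$ is $\sigma$-finite. On the $\sigma$-finite space $\Omega'=W\sqcup(0,\infty)$, put $f'=(f|_W,a)$ and $g'=(g|_W,a)$. These functions satisfy (11): for $s\ge a$ the integrals are unchanged, and for $s<a$ the right side is infinite. So $T'f'=g'$ for some positive contraction $T'$ on $\Omega'$.

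On $\Omega'$ we have $p(g')=a$. Choose a functional $\psi'$ there as above, with $\psi'(g')=a$. Define
$$Ux=(x|_W,\psi(x)),\qquad Vy=y1_W+\psi'(y)\,\frac ga\,1_{\Omega\setminus W},$$
omitting the last term if $a=0$. Both operators are positive contractions for the $L^1$ and $L^\infty$ norms, and $VT'Uf=g$. ∎
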